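\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Propagation of chaos for systems of interacting particles\\ with frozen, reciprocal and heavy-tailed weights}
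\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ jumping particles which act on each other through random weights $J_{ij}$. The weights are drawn once and then kept, and $J_{ij}$ may depend on $J_{ji}$ or be equal to it. We prove propagation of chaos on every bounded time interval whenever the pairs $(J_{ij},J_{ji})$ are i.i.d.\ and exchangeable and the row and column sums of $J$ converge jointly in law. No moment is required. The limit is the unique solution of a dynamic cavity equation with infinitely divisible input. This covers spiking neurons with nearly $\alpha$-stable synaptic weights for all $0<\alpha<2$, and the Glauber dynamics of the L\'evy spin glass at every positive temperature. Gaussian and sparse weights are special cases. For jump rates bounded away from zero, the system lies within the optimal distance $N^{-1/2}$ of the cavity equation built from its own weight distribution, uniformly in that distribution.

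For neurons we also find a transition at $\alpha=1$. One additional spike changes the spike trains of $o(N)$ neurons if $\alpha\le1$. If $\alpha>1$, it changes those of a fraction of order $t^{\alpha/(\alpha-1)}$ of the network by time $t$.
\end{abstract}

\section{Introduction}

Let $J$ be a real $N\times N$ matrix with zero diagonal. This article is about the behaviour, for large $N$, of the Markov process $X^N$ on $\R^N$ with generator
\begin{equation}\label{eq:gen}
A^N\varphi(x)=\sum_{i}b(x^i)\partial_{i}\varphi(x)+\sum_j f(x^j)\Big(\varphi\Big(x+\psi(x^j)e_j+\sum_{i\ne j}J_{ij}e_i\Big)-\varphi(x)\Big).
\end{equation}
Here $x^j$ is the potential of neuron $j$, which spikes at rate $f(x^j)$. A spike produces a main jump $\psi(x^j)$ of that neuron and a collateral jump $J_{ij}$, the synaptic weight, of every other neuron $i$. We are mostly interested in $J_{ij}=N^{-1/\alpha}U_{ij}$, where the $U_{ij}$ have tails of index $\alpha\in(0,2)$.

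L\"ocherbach, Loukianova and Marini \cite{LLM,LLM2} treat this scaling for a system in which the weight is drawn afresh at each spike and shared by all the targets. Their interaction term is a time-changed random walk, and it becomes a common stable noise in the limit. A synapse, however, belongs to a pair of neurons and persists from one spike to the next, and the two synapses of a pair need not be independent. We therefore ask for the limit when the weights are \emph{frozen} and \emph{reciprocal}: the pairs $(J_{ij},J_{ji})$, $i<j$, are drawn once, independently, with any exchangeable joint law. For $J_{ij}=J_{ji}$ and spins in place of neurons, this is the problem of the dynamics of the L\'evy spin glass.

Three difficulties appear. The weights have no variance, so comparison with Gaussian weights is unavailable. For $\alpha\ge1$ the sums $\sum_j|J_{ij}|$ diverge, so absolute bounds do not allow us to discard the small weights and reduce to a sparse graph. Finally, the spikes of $j$ depend on $J_{ji}$, hence on $J_{ij}$, so that the input of a neuron contains an echo of its own past. With heavy tails this echo is nonlinear.

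Because of the echo, the law of a typical particle is not the right unknown. One needs the law $m(d\omega|g)$ of its history $\omega$ under every additional input $g$. Write $s(\omega)$ for the signal sent by a particle with history $\omega$, and $\Lambda_T(\omega;h)$ for the likelihood of $\omega$ under the input $h$, relative to a Poisson law $P$. The limit equation is
\begin{equation}\label{eq:intro}
m(d\omega|g)=\E\Big[\Lambda_T\Big(\omega;\,g+\sum_k u_k\,s(\omega_k)\Big)\Big]P(d\omega),\qquad \omega_k\sim m\big(\cdot\,|\,v_k\,s(\omega)\big).
\end{equation}
The pairs $(u_k,v_k)$ form a Poisson process, the limit of the pairs $(J_{1j},J_{j1})$, and the $\omega_k$ are independent given these pairs. In general the sum has to be compensated and completed by a Gaussian part.

We prove that \eqref{eq:intro} has a unique solution for every L\'evy triplet on $\R^2$ (Theorem \ref{thm:wp}). Our main result, Theorem \ref{thm:main}, shows that the finite system converges to this solution as soon as $\sum_j(J_{1j},J_{j1})$ converges in law, and bounds the error. The particles also become independent conditionally on the weights (Corollary \ref{cor:chaos}). Theorem \ref{thm:spike} shows that the pathwise stability on which strong propagation of chaos rests is lost exactly when $\alpha>1$.

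The proof uses two observations. First, giving particle $j$ an additional input $g$ multiplies the law of the \emph{whole} system by a likelihood ratio which involves only the history and the input of $j$. Averaging these ratios over $j$ yields an empirical version of the entire kernel $m$ from a single run. Second, the density that attaches a new particle to the system contains the product of these ratios. The new row and column of $J$ can then be integrated out, whatever their tails and their dependence.

\section*{Comments on the norms}
We never estimate a moment of an input. Inputs enter only through bounded smooth functionals, and histories are compared in a weighted total variation norm. The law of the weights acts only on bounded smooth functions that vanish at the origin. This keeps the cancellations among small weights and makes the size of large weights irrelevant. It is the reason why one argument serves for all $\alpha$.

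\section*{Bibliographical comments}
Resampled collateral jumps are studied in \cite{ELL,BL} in the diffusive scaling and in \cite{LLM,LLM2} in the stable scaling.

For frozen Gaussian weights, the mathematical theory begins with Ben Arous and Guionnet, who treat Langevin dynamics with independent \cite{BG95} and symmetric \cite{BG97} couplings. We borrow from them the use of the Girsanov density averaged over the weights, and from Guionnet \cite{Gui} the use of replicas for quenched statements. Universality within the Gaussian class is proved in \cite{DLZ,DG}, and rates for independent couplings in \cite{AH}. For Ising spins with Gaussian couplings, Grunwald \cite{Gru} obtains large deviation results for Glauber dynamics, and Dandi, Gamarnik, Pernice and Zdeborov\'a \cite{DGPZ} identify the limit of block-sequential dynamics. On sparse graphs, convergence to a dynamics on a tree is proved in \cite{LRW,GR}. For a finite Poisson process, \eqref{eq:intro} is the averaged form of the dynamic cavity recursion of \cite{NB,KM}; see \cite{MP} for a recent physical treatment in continuous time.

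Heavy-tailed frozen weights were introduced for spin glasses by Cizeau and Bouchaud \cite{CB}, and the equilibrium of that model is studied rigorously in \cite{CKS}. Physical mean-field theories for dynamics with non-Gaussian weights appear in \cite{KOT,AM}. The closest work is that of Touboul \cite{Tou}. For firing-rate diffusions with \emph{independent} heavy-tailed weights, he conjectures a limit driven by a self-consistent stable process, together with quenched chaos with random marginals. He proves existence of that limit, and uniqueness for $\alpha\ge1$ and affine drift. Our results concern jump dynamics, and their main point is reciprocity. We know of no earlier dynamical limit theorem for symmetric heavy-tailed weights.

Removing one particle is the cavity method. The way we combine it with exchangeability is in the spirit of Chatterjee \cite{Cha}. Theorem \ref{thm:spike} is a heavy-tailed counterpart of the instantaneous separation of trajectories predicted by van Vreeswijk and Sompolinsky \cite{VS} for balanced binary networks.

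\section*{General notation}
The horizon $T>0$ is fixed. $\B$ is the space of bounded Borel functions on $(0,T]$, with the supremum norm $\|\cdot\|$. A functional $F:\B\to\R$ is \emph{of class $C^k$} if its restriction to every finite-dimensional subspace is $C^k$. We then put
\[
\|F\|_k=\sup\big\{|\partial_{g_1}\cdots\partial_{g_j}F(h)|:\ 0\le j\le k,\ h\in\B,\ \|g_1\|,\dots,\|g_j\|\le1\big\}.
\]
All functionals are assumed to be jointly measurable along measurably parametrized inputs. Points of $\R^2$ are written $y=(u,v)$. Constants may change from line to line.

\section{Model, assumptions and main results}

\subsection{The model}
Let $\nu_0$ be a probability measure on a Polish space $E$. A \emph{history} is a pair $\omega=(x,z)$, where $x\in E$ and $z$ is a counting path on $[0,T]$ with $z_0=0$ and finitely many unit jumps. The space $\Omega$ of histories carries its natural filtration $(\F_t)$. Under the reference law $P$, $x$ has law $\nu_0$ and $z$ is an independent Poisson process of rate one.

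A model consists of a \emph{signal} $s_t(\omega)\in\R$ and a \emph{rate} $\lambda_t(\omega,h)>0$, where $h\in\B$ is the input. Both are predictable in $\omega$, and $\lambda_t$ depends on $h$ only through its restriction to $(0,t]$. Take i.i.d.\ initial states $X^i_0\sim\nu_0$ and i.i.d.\ Poisson measures $\pi^i$ on $\R_+^2$ with Lebesgue intensity, independent of each other and of $J$. The particle system is $\omega^i=(X^i_0,Z^i)$, $1\le i\le N$, where
\begin{equation}\label{eq:system}
Z^i_t=\int_{(0,t]\times\R_+}\one_{\{\zeta\le\lambda_r(\omega^i,H^i)\}}\,\pi^i(dr,d\zeta),\qquad H^i=\sum_{j\neq i}J_{ij}\,s(\omega^j).
\end{equation}
The rates will be bounded, so \eqref{eq:system} is solved uniquely from one atom to the next. Put
\[
\Lambda_t(\omega;h)=\exp\Big(\int_{(0,t]}\log\lambda_r(\omega,h)\,dz_r-\int_0^t(\lambda_r(\omega,h)-1)\,dr\Big).
\]
By Girsanov's theorem for point processes \cite[Chapter VI]{Bre}, the law of $(\omega^1,\dots,\omega^N)$ given $J$ has density $\prod_i\Lambda_T(\omega^i;H^i)$ with respect to $P^{\otimes N}$.

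\begin{example}[Neurons]\label{ex:neuron}
Let $E=\R$, $s_t(\omega)=z_{t-}$ and $\lambda_t(\omega,h)=f(Y_t+h(t))$, where
\begin{equation}\label{eq:Y}
Y_t=x+\int_0^tb(Y_r+h(r))\,dr+\int_{(0,t)}\psi(Y_r+h(r))\,dz_r .
\end{equation}
This is the process \eqref{eq:gen}, with $X^{N,i}_{t-}=Y_t(\omega^i,H^i)+H^i(t)$.
\end{example}

\begin{example}[Glauber dynamics]\label{ex:glauber}
Let $E=\{-1,1\}$, $s_t(\omega)=x(-1)^{z_{t-}}$ and $\lambda_t(\omega,h)=(1+e^{2\beta s_t(\omega)h(t)})^{-1}$, with $0\le\beta<\infty$. For symmetric $J$ this is the heat-bath dynamics of the Gibbs measure proportional to $\exp(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j)$, started from i.i.d.\ spins.
\end{example}

We now give a meaning to \eqref{eq:intro}.

\begin{definition}
The \emph{L\'evy functional} of an infinitely divisible law on $\R^2$ with triplet $(d,\Sigma,\Upsilon)$ acts on functions $\chi\in C^3_b(\R^2)$ with $\chi(0)=0$ by
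\[
\A\chi=d\cdot\nabla\chi(0)+\tfrac12\operatorname{tr}(\Sigma\nabla^2\chi(0))+\int\big(\chi(y)-y\cdot\nabla\chi(0)\one_{\{|y|\le1\}}\big)\Upsilon(dy).
\]
We write $|\A|$ and $|\A-\A'|$ for the norms dual to $\|\chi\|_{C^3_b}$.
\end{definition}

Integration against a finite measure $\Pi$ is a L\'evy functional. Taylor's formula, and testing against smooth truncations of $y$ and $|y|^2$, show that
\begin{equation}\label{eq:equiv}
|\Pi|\asymp\int(|y|^2\wedge1)\,\Pi(dy)+\Big|\int_{|y|\le1}y\,\Pi(dy)\Big|,
\end{equation}
with absolute constants.

\begin{definition}
A \emph{response kernel} is a collection of probability measures $m(d\omega|g)=p(\omega;g)P(d\omega)$, $g\in\B$, with two properties. The restriction of $m(\cdot|g)$ to $\F_t$ depends only on the restriction of $g$ to $(0,t]$. For some $c$, we have $\|p(\omega;\cdot)\|_3\le c^{1+z_T}$.
\end{definition}

Let $\ell$ be the sum of Lebesgue measure on $(0,T]$ and of finitely many atoms, which mark times at which we may wish to observe the input. For $\omega=(x,z)$, put $\mathcal H_\omega=L^2(\ell+dz)$. Given $\A$ and a response kernel $m$, let $H^{m,\omega}$ be a random element of $\mathcal H_\omega$ such that, for $\theta\in\mathcal H_\omega$,
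\begin{equation}\label{eq:char}
\E\,e^{i\langle\theta,H^{m,\omega}\rangle}=\exp(\A\chi_\theta),\qquad
\chi_\theta(u,v)=\int\big(e^{iu\langle\theta,s(\omega')\rangle}-1\big)\,m\big(d\omega'\,|\,v\,s(\omega)\big).
\end{equation}
It exists by Lemma \ref{lem:H}. If $\A$ is a finite measure, it is the sum in \eqref{eq:intro}. The \emph{limit equation} is
\begin{equation}\label{eq:limit}
m(d\omega|g)=\E\big[\Lambda_T(\omega;g+H^{m,\omega})\big]\,P(d\omega),\qquad g\in\B.
\end{equation}
Its solution $m=m^\A$ defines the joint law $\bar\mu^\A$ of the history and the input of a typical particle:
\[
\bar\mu^\A(\Phi)=\int\E\big[\Lambda_T(\omega;H^{m,\omega})\,\Phi(\omega,H^{m,\omega})\big]P(d\omega).
\]
The law of the history alone is $m^\A(\cdot|0)$.

\subsection{Assumptions}

\begin{assumption}\label{ass:J}
The pairs $(J_{ij},J_{ji})$, $i<j$, are i.i.d. Their law $\nu=\nu_N$ is invariant under the exchange of the two coordinates.
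\end{assumption}

In the next two assumptions $\kappa\ge2$ is a constant.

\begin{assumption}\label{ass:reg}
\begin{enumerate}
\item[a)] $|s_t(\omega)|\le\kappa^{1+z_t}$ and $0<\lambda\le\kappa$.
\item[b)] $\log\lambda_t(\omega,\cdot)$ is of class $C^6$. Its derivatives of orders $1$ to $6$, in directions of norm at most one, are bounded by $\kappa^{1+z_t}$.
\item[c)] For each $\omega$, $\Lambda_T(\omega;\cdot)$ is Lipschitz for the norm of $\mathcal H_\omega$. In particular it extends to that space.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:AB}
One of the following holds.
\begin{enumerate}
\item[(A)] $\lambda\ge1/\kappa$.
\item[(B)] $|s|\le\kappa$ and $|\log\lambda_t(\omega,h)-\log\lambda_t(\omega,h')|\le\kappa\|h-h'\|$.
\end{enumerate}
\end{assumption}

Example \ref{ex:neuron} satisfies Assumption \ref{ass:reg} and (A) if $0<\inf f\le\sup f<\infty$ and $b,\psi,f$ have bounded continuous derivatives of orders $1$ to $6$. The leak $b(x)=-x$ and the reset $\psi(x)=-x$ are allowed. Example \ref{ex:glauber} satisfies Assumption \ref{ass:reg} and (B). See Section \ref{app:ex}.

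\subsection{Main results}
Put $W_t(\omega)=\kappa^{2(1+z_t)}$.

\begin{theorem}\label{thm:wp}
Under Assumption \ref{ass:reg}, for every L\'evy functional $\A$, exactly one response kernel $m^\A$ solves \eqref{eq:limit}. Moreover,
\[
\sup_{g\in\B}\int W_T\;d\big|m^\A(\cdot|g)-m^{\A'}(\cdot|g)\big|\le C|\A-\A'|,
\]
where $C$ depends only on $\kappa$, $T$ and an upper bound for $|\A|$.
\end{theorem}

We call $\Phi(\omega,h)$ an \emph{observable} in two cases. In the first, $\Phi=\varphi(\omega)$ is any measurable function with $|\varphi|\le W_T$. In the second, $|\Phi|\le1$, $\|\Phi(\omega,\cdot)\|_6\le\kappa^{1+z_T}$, and $\Phi(\omega,\cdot)$ is Lipschitz on $\mathcal H_\omega$; under (B) we also require $\|\Phi(\omega,\cdot)\|_1\le\kappa$. For neurons, smooth functions of the potential at finitely many times, bounded by one and with bounded derivatives, are observables when $\kappa$ is large enough.

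\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:J}--\ref{ass:AB} hold, that $N\ge2$ and that $|N\nu|\le K$. For a L\'evy functional $\A$, put
\[
r_N(\A)=\sup_{\Phi\ \mathrm{observable}}\E\Big|\frac1N\sum_{i=1}^N\Phi(\omega^i,H^i)-\bar\mu^\A(\Phi)\Big| .
\]
Below, $C$ depends only on $\kappa,T,K$, and $C_L$ depends in addition on $L$.
\begin{enumerate}
\item In case (A),
\[
r_N(\A)\le C\big(N^{-1/2}+|N\nu-\A|\big).
\]
\item In case (B), for every $1\le L<\infty$,
\[
r_N(\A)\le C_LN^{-1/2}+C\big(N\nu(|y|>L)+|N\nu-\A|\big).
\]
\item Suppose that $\sum_{j=2}^N(J_{1j},J_{j1})$ converges in law, and let $\A$ be the L\'evy functional of the limit. Then $\sup_N|N\nu_N|<\infty$, and $r_N(\A)\to0$ in both cases.
\end{enumerate}
\end{theorem}

The expectation includes the weights and the absolute value is inside it. The empirical measure is therefore close to $\bar\mu^\A$ for most realizations of $J$. Let $Q^{N,i}$ be the conditional law of $\omega^i$ given $J$.

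\begin{corollary}\label{cor:chaos}
In the setting of item 3, fix $k$ and bounded measurable functions $\varphi_1,\dots,\varphi_k$ on $\Omega$.
\begin{enumerate}
\item $\E\prod_{i\le k}\varphi_i(\omega^i)\to\prod_{i\le k}\bar\mu^\A(\varphi_i)$.
\item $\E\big|\E[\prod_{i\le k}\varphi_i(\omega^i)\,|\,J]-\prod_{i\le k}Q^{N,i}(\varphi_i)\big|^2\to0$.
\item $(Q^{N,1},\dots,Q^{N,k})$ converges in law to $k$ i.i.d.\ random probability measures on $\Omega$. Their law depends on the weights only through $\A$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:cases}
\emph{Stable weights.} Item 3 applies to $J_{ij}=U_{ij}/a_N$ whenever $a_N^{-1}\sum_j(U_{1j},U_{j1})$ has a stable limit, of any index in $(0,2)$. For the L\'evy spin glass, $U_{ij}=U_{ji}$ has a symmetric law and
\[
\A\chi=\lim_{\varepsilon\downarrow0}\ a\int_{|u|>\varepsilon}\chi(u,u)\,|u|^{-1-\alpha}du .
\]
If instead $U_{ij}$ and $U_{ji}$ are independent with a symmetric law, then $\A\chi_\theta=-c\int|\langle\theta,s(\omega')\rangle|^\alpha m(d\omega'|0)$. The echo disappears, and the input has the form proposed in \cite{Tou}.

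\emph{Weights with a variance.} Let $J_{ij}=U_{ij}/\sqrt N$, where $U_{12},U_{21}$ are centered with variance one and correlation $\varrho$. Then $H^{m,\omega}$ is Gaussian, with covariance $\int s_ts_r\,dm(\cdot|0)$ and mean $\varrho\,\partial_v\int s_t\,dm(\cdot|vs(\omega))|_{v=0}$. The echo reduces to the familiar linear response term. Example \ref{ex:glauber} with $\varrho=1$ is the Sherrington--Kirkpatrick model.

\emph{Sparse weights.} If $\nu=(1-c/N)\delta_0+(c/N)\nu'$, then $\A=c\nu'$ and $|N\nu-\A|=0$.
\end{remark}

Our last result concerns the neurons \eqref{eq:gen}. Let $\tilde X^N$ use the same weights and the same Poisson measures as $X^N$, and start from $\tilde X^{N,i}_0=X^i_0+J_{i1}$. Thus the other neurons receive one additional spike from neuron $1$ at time $0$. Let $D^N_t$ be the number of neurons whose spike trains in the two systems differ on $[0,t]$, neuron $1$ being always counted.

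\begin{theorem}\label{thm:spike}
Let $b$ be bounded and Lipschitz, and let $\psi$ be Lipschitz. Let $f\ge0$ be bounded, Lipschitz and $C^1$, with $f'$ nowhere zero. Let $J_{ij}=N^{-1/\alpha}U_{ij}$ satisfy Assumption \ref{ass:J}, where $U_{12}$ has a fixed symmetric law without atoms and $x^\alpha\PP(|U_{12}|>x)$ has a limit in $(0,\infty)$ as $x\to\infty$.
\begin{enumerate}
\item If $0<\alpha\le1$, then $\E D^N_t/N\to0$ for every $t$.
\item If $1<\alpha<2$, there are $t_0,c,C>0$ such that, for $0<t\le t_0$,
\[
c\,t^{\alpha/(\alpha-1)}\le\liminf_{N\to\infty}\frac{\E D^N_t}N\le\limsup_{N\to\infty}\frac{\E D^N_t}N\le C\,t^{\alpha/(\alpha-1)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Organisation of the paper}
Section \ref{sec:limit} solves the limit equation and linearizes it. Section \ref{sec:cavity} represents the input of one particle as a compound Poisson sum. Section \ref{sec:conv} deduces Theorem \ref{thm:main} and Corollary \ref{cor:chaos}. Section \ref{sec:spike} proves Theorem \ref{thm:spike} and does not use the other sections. Standard verifications are collected in the Appendix.

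\section{Existence and uniqueness for the limit equation}\label{sec:limit}

In Sections \ref{sec:limit}--\ref{sec:conv}, $C$ depends only on $\kappa,T,K$, and $C_\omega$ stands for a quantity of the form $C^{1+z_T(\omega)}$. By Assumption \ref{ass:reg}, for $r\le t$ we have $\Lambda_t/\Lambda_r\le C_\omega$, and the derivatives of $\log(\Lambda_t/\Lambda_r)$ of orders $1$ to $6$ are bounded by $C_\omega$. Hence $\|\Lambda_t/\Lambda_r\|_6\le C_\omega$, and
\begin{equation}\label{eq:F}
\Lambda_t=1+\int_0^tF_r\,(dz_r-dr),\qquad F_r:=\Lambda_{r-}(\lambda_r-1),\qquad\|F_r(\omega;\cdot)\|_6\le C_\omega .
\end{equation}
For measurable $e\ge0$, Mecke's formula for the Poisson process gives
\begin{equation}\label{eq:mecke}
\int P(d\omega)\,C_\omega\int_0^te(r)\,(dz_r+dr)\le C\int_0^te(r)\,dr .
\end{equation}

\subsection{The case of a finite measure}
Fix a finite measure $\Pi$ with $|\Pi|\le K$, carried by $\{|y|\le L\}$, where $1\le L\le\infty$. Fix a set $\G\subset\B$ that contains $vs(\omega)$ for all $\omega$ and all real $v$ with $|v|\le L$. No constant in this subsection depends on $L$, on $\G$, or on the total mass of $\Pi$.

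The empirical kernels of Section \ref{sec:cavity} are neither normalized nor consistent in time, so we need a class larger than that of response kernels. A \emph{family} $\xi$ consists of signed measures $\xi_t(\cdot|g)$ on $(\Omega,\F_t)$, for $t\le T$ and $g\in\B$. We require that $\xi_t(\cdot|g)$ depend only on the restriction of $g$ to $(0,t]$, that $v\mapsto\xi_t(\cdot|g+vg')$ be $C^2$ for the norm $|\sigma|_t=\int W_t\,d|\sigma|$, and that
\[
\tn{\xi}_t:=\sup\Big\{\big|\partial_v^k\xi_r(\cdot|g+vg')|_{v=0}\big|_r:\ r\le t,\ k\le2,\ g\in\G,\ \|g'\|\le1\Big\}<\infty .
\]
A response kernel defines a positive family by restriction to the $\F_t$. For functionals $F$ that depend only on the restriction of $h$ to $(0,t]$, put
\begin{equation}\label{eq:L}
\LL^\xi_{t,\omega}F(h)=\int\Pi(du,dv)\int\xi_t\big(d\omega'|vs(\omega)\big)\,\big[F(h+us(\omega'))-F(h)\big].
\end{equation}

\begin{lemma}\label{lem:L}
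There is a measure $\hat\Pi$ on $\{|v|\le L\}$, of mass at most $C$, such that
\[
\|\LL^\xi_{t,\omega}F\|_k\le C\,q_{t,\omega}(\xi)\,\|F\|_{k+2},\qquad
q_{t,\omega}(\xi):=\sum_{j\le2}\int\big|\partial_v^j\xi_t(\cdot|vs(\omega))\big|_t\,\hat\Pi(dv)\le C_\omega\tn\xi_t .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be $C^2$ with $\chi(0)=0$. For $|y|\le1$, write $\chi(y)=y\cdot\nabla\chi(0)+\int_0^1(1-\theta)\,y\cdot\nabla^2\chi(\theta y)y\,d\theta$. This gives
\begin{equation}\label{eq:taylor}
|\Pi(\chi)|\le\sum_{i+j\le2}\int|\partial_u^i\partial_v^j\chi|\,d\Pi' .
\end{equation}
Here $\Pi'$ is the sum of three measures: the restriction of $\Pi$ to $\{|y|>1\}$, the atom $|\int_{|y|\le1}y\,d\Pi|\,\delta_0$, and the average over $\theta\in[0,1]$ of the images of $|y|^2\one_{\{|y|\le1\}}\Pi$ under $y\mapsto\theta y$. It is carried by $\{|y|\le L\}$ and has mass at most $C$ by \eqref{eq:equiv}. Let $\hat\Pi$ be its second marginal.

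The inner integral in \eqref{eq:L} is such a function $\chi$. Since $|s(\omega')|^i\le W_t(\omega')$ on $(0,t]$ for $i\le2$,
\[
|\partial_u^i\partial_v^j\chi(u,v)|\le2\|F\|_2\,\big|\partial_v^j\xi_t(\cdot|vs(\omega))\big|_t .
\]
This proves the case $k=0$. The other cases follow because $\LL^\xi_{t,\omega}$ commutes with derivatives in $h$. The bound on $q_{t,\omega}$ follows from $\|s(\omega)\|\le C_\omega$.
\end{proof}

If $m$ is a positive family, $\LL^m_{t,\omega}$ is a compound Poisson generator. Its exponential is an average of translations, so it \emph{contracts every norm $\|\cdot\|_k$}. Any two such generators commute, and therefore
\begin{equation}\label{eq:duhamel}
e^{\LL}-e^{\LL'}=(\LL-\LL')\int_0^1e^{\theta\LL+(1-\theta)\LL'}d\theta .
\end{equation}
Define the family $\Gamma m$ by
\begin{equation}\label{eq:Gamma}
(\Gamma m)_t(d\omega|g)=\Big(1+\int_0^t\big[e^{\LL^m_{r,\omega}}F_r(\omega;\cdot)\big](g)\,(dz_r-dr)\Big)P(d\omega).
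\end{equation}
The integrand is predictable and bounded by $C_\omega$. The density is therefore a $P$-martingale in $t$.

Suppose that $m$ is a response kernel. Then $\LL^m_{T,\omega}$ and $\LL^m_{r,\omega}$ agree on functionals of the input up to time $r$. By \eqref{eq:F}, the density of $(\Gamma m)_T(\cdot|g)$ equals
\begin{equation}\label{eq:GammaT}
\big[e^{\LL^m_{T,\omega}}\Lambda_T(\omega;\cdot)\big](g)=\E\,\Lambda_T(\omega;g+H^{m,\omega})\ge0 .
\end{equation}
Hence $\Gamma m$ is again a response kernel, and \eqref{eq:limit} for $\A=\Pi$ reads $m=\Gamma m$.

\begin{lemma}\label{lem:K}
Fix a positive family $\bar m$. For each positive family $m$ there is a linear map $K_m$ on families such that $\Gamma m-\Gamma\bar m=K_m(m-\bar m)$ and
\begin{gather}
\tn{\Gamma m}_T\le C,\qquad\tn{K_m\xi}_t\le C\int_0^t\tn\xi_r\,dr,\qquad\tn{K_m\xi}_T\le[\xi],\label{eq:K1}\\
\tn{(K_m-K_{m'})\xi}_T\le C\,\tn{m-m'}_T\,\tn\xi_T .\label{eq:K2}
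\end{gather}
The constants do not depend on $m,m',\bar m$. For a suitable fixed choice of $C_\omega$, the seminorm $[\cdot]$ is
\[
[\xi]:=|\xi_T(\cdot|0)|_T+\int P(d\omega)\,C_\omega\int_0^Tq_{r,\omega}(\xi)\,(dz_r+dr)\le C\tn\xi_T .
\]
\end{lemma}

\begin{proof}
Put $F^m_r=\int_0^1\exp\big(\LL^{\theta m+(1-\theta)\bar m}_{r,\omega}\big)F_r\,d\theta$ and
\[
(K_m\xi)_t(d\omega|g)=\Big(\int_0^t\big[\LL^\xi_{r,\omega}F^m_r(\omega;\cdot)\big](g)\,(dz_r-dr)\Big)P(d\omega).
\]
The identity is \eqref{eq:duhamel}. By contraction, $e^{\LL^m_{r,\omega}}F_r$ and $F^m_r$ have $\|\cdot\|_6$-norm at most $C_\omega$. Lemma \ref{lem:L} with $k=2$ and \eqref{eq:mecke} then give \eqref{eq:K1} and the bound on $[\xi]$. By \eqref{eq:duhamel} and Lemma \ref{lem:L} with $k=4$, $\|F^m_r-F^{m'}_r\|_4\le C_\omega\tn{m-m'}_T$. One more application of Lemma \ref{lem:L} gives \eqref{eq:K2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}
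Take $L=\infty$, $\G=\B$ and $K=|\A|+1$. By Lemma \ref{lem:rows} there are finite measures $\Pi_n$ with $|\Pi_n-\A|\to0$, and we may assume $|\Pi_n|\le K$. For a response kernel $m$, let $\Gamma_\A m$ be the right side of \eqref{eq:limit}, and let $p_{\A,m}$ be its density. By Lemma \ref{lem:H} and Assumption \ref{ass:reg}\,c), $p_{\Pi_n,m}\to p_{\A,m}$ pointwise.

The density of $m$ has three bounded derivatives. For $\xi=m$, the inner integral in \eqref{eq:L} therefore has $C^3_b$-norm at most $c_mC_\omega\|F\|_3$, where $c_m$ depends on $m$ only through the constant in the definition of a response kernel. By \eqref{eq:duhamel} and \eqref{eq:GammaT}, for finite measures $\A_1,\A_2$,
\begin{equation}\label{eq:stab}
\|p_{\A_1,m}(\omega;\cdot)-p_{\A_2,m}(\omega;\cdot)\|_3\le c_mC_\omega|\A_1-\A_2| .
\end{equation}
No bound on $|\A_1|$ or $|\A_2|$ is used here. Thus $p_{\Pi_n,m}\to p_{\A,m}$ in the norm $\sup_\omega\|\cdot\|_3/C_\omega$, and \eqref{eq:stab} extends to all L\'evy functionals. It follows that $\Gamma_\A m$ is a response kernel, with $\|p_{\A,m}\|_3\le\|\Lambda_T\|_3$. The estimates
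\[
\tn{\Gamma_\A m-\Gamma_\A m'}_t\le C\int_0^t\tn{m-m'}_r\,dr,\qquad\|p_{\A,m}-p_{\A,m'}\|_3\le C_\omega\tn{m-m'}_T
\]
hold with $\Pi_n$ in place of $\A$, by Lemma \ref{lem:K}, Lemma \ref{lem:L} and \eqref{eq:duhamel}. They pass to the limit.

The first estimate and Gronwall's lemma give uniqueness. For the iterates $m^0=P$, $m^{n+1}=\Gamma_\A m^n$, the first estimate gives $\tn{m^{n+1}-m^n}_T\le C^{n+1}/n!$. By the second, their densities converge in the norm $\sup_\omega\|\cdot\|_3/C_\omega$. The limit is a response kernel and a fixed point. Finally, $c_m\le C$ for $m=m^{\A'}$, so \eqref{eq:stab} yields
\[
\tn{m^\A-m^{\A'}}_t\le C\int_0^t\tn{m^\A-m^{\A'}}_r\,dr+C|\A-\A'| .
\]
Gronwall's lemma concludes the proof.\qed

\section{Representing the input of one particle as a compound Poisson sum}\label{sec:cavity}

\subsection{Removing one particle}
In case (A), take $L=\infty$ and $\G=\B$. In case (B), fix $1\le L<\infty$ and take $\G=\{\|g\|\le\kappa L\}$. Constants written $\hat C$, and $\hat C_\omega=\hat C^{1+z_T(\omega)}$, may also depend on $L$. In both cases $\lambda_t(\omega,h+g)/\lambda_t(\omega,h)\in[1/\hat C,\hat C]$ for $h\in\B$ and $g\in\G$. Consequently, for such $h$ and $g$, the ratio
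\[
\rho_t(\omega;h,g)=\Lambda_t(\omega;h+g)/\Lambda_t(\omega;h)
\]
lies in $[1/\hat C_\omega,\hat C_\omega]$. Its derivatives in $(h,g)$ up to order three are bounded by $C_\omega\rho_t\le\hat C_\omega$.

Put $\delta_L=N\nu(|y|>L)$. We may assume $\delta_L\le1$, since otherwise the bound to be proved is trivial. Let $\nu_L$ be $\nu$ conditioned on $\{|y|\le L\}$. From now on the objects of Section \ref{sec:limit} are built with
\[
\Pi=N\nu_L,\qquad\text{for which}\quad|\Pi-N\nu|\le C\delta_L .
\]
The event $\mathcal E=\{|(J_{1j},J_{j1})|\le L\text{ for all }j\}$ has $\PP(\mathcal E^c)\le\delta_L$. In case (A) it is the whole space.

We call \emph{cavity data} the histories $\omega^j$ and the weights $J_{jk}$ with $j,k\ge2$. For $j\ge2$ put
\[
H^{j,\circ}=\sum_{k\ge2,\,k\ne j}J_{jk}s(\omega^k),\qquad\rho^j_t(g)=\rho_t(\omega^j;H^{j,\circ},g).
\]
Let $\PP^\circ$ be the law under which the cavity data form a system \eqref{eq:system} of $N-1$ particles with weight law $\nu$, the pairs $(J_{1j},J_{j1})$ are i.i.d.\ with law $\nu_L$, the history $\omega^1$ has law $P$, and these three groups are independent. Dividing the Girsanov densities gives
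\begin{equation}\label{eq:density}
\mathcal D:=\frac{d\PP(\cdot|\mathcal E)}{d\PP^\circ}=\Lambda_T(\omega^1;H^1)\prod_{j\ge2}\rho^j_T\big(J_{j1}s(\omega^1)\big).
\end{equation}
The empirical families are
\[
\mathsf e^i_t(\cdot|g)=\rho_t(\omega^i;H^i,g)\,\delta_{\omega^i},\qquad m^N=\frac1N\sum_{i=1}^N\mathsf e^i,\qquad m^\circ_t(\cdot|g)=\frac1N\sum_{j\ge2}\rho^j_t(g)\,\delta_{\omega^j},
\]
where the Dirac masses are restricted to $\F_t$. The family $m^\circ$ is a function of the cavity data.

We shall often use that in \eqref{eq:system} the $Z^i_T$ are bounded by i.i.d.\ Poisson variables of mean $\kappa T$, independent of the weights.

\subsection{The representation result}
For a fixed history $\omega$, put
\[
I_\omega(F)=\int F\Big(\sum_{j\ge2}u_js(\omega^j)\Big)\prod_{j\ge2}\rho^j_T\big(v_js(\omega)\big)\,\nu_L(du_j,dv_j).
\]

\begin{proposition}\label{prop:rep}
Let $\omega\in\Omega$ and $r\le T$. If the deterministic functional $F$ depends only on the input up to time $r$, then
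\[
\E^\circ\Big|I_\omega(F)-\big[e^{\LL^{m^\circ}_{r,\omega}}F\big](0)\Big|\le\hat C_\omega\,\|F\|_4\,N^{-1/2}.
\]
\end{proposition}

\begin{proof}
Assume $\|F\|_4\le1$ and put $g=s(\omega)$. We write $\varepsilon_j$ for quantities of the form $\hat C_\omega\hat C_{\omega^j}/N$, so that $\sum_j\E^\circ\varepsilon_j^2\le\hat C_\omega/N$. By \eqref{eq:taylor},
\begin{equation}\label{eq:small}
|\nu_L(\chi)|\le\frac CN\,\|\chi\|_{C^2_b(\{|y|\le L\})}\qquad\text{whenever }\chi(0)=0 .
\end{equation}

\textbf{Step 1.} We replace $\rho^j_T$ by $\rho^j_r$. For $r\le t\le T$, let $Q_t$ be $I_\omega(F)$ with $\rho^j_t$ in place of $\rho^j_T$. For $0\le t\le T$, let
\[
M_t=\prod_{j\ge2}\gamma^j_t,\qquad\gamma^j_t=\int\rho^j_t(vg)\,\nu_L(du,dv).
\]
Thus $M$ is the process $Q$ for $F=1$ and $r=0$, and $|Q_t|\le M_t$. Put $\lambda^j_t=\lambda_t(\omega^j,H^{j,\circ})$ and $\eta^j_t(v)=\lambda_t(\omega^j,H^{j,\circ}+vg)/\lambda^j_t-1$. The product $\prod_j\rho^j_t(v_jg)$ is the stochastic exponential of $\sum_j\int\eta^j(v_j)(dZ^j-\lambda^jdt)$, and $F(\sum_ju_js(\omega^j))$ is known at time $r$. Hence $Q$ is a $\PP^\circ$-martingale in the filtration of the cavity system, with
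\[
dQ_t=\sum_ja^j_t\,(dZ^j_t-\lambda^j_tdt),\qquad a^j_t=\int F\Big(\sum_ku_ks(\omega^k)\Big)\eta^j_t(v_j)\prod_k\rho^k_{t-}(v_kg)\,\nu_L(du_k,dv_k).
\]
The integrand vanishes at $(u_j,v_j)=0$, because $\eta^j_t(0)=0$. We integrate this pair first, using \eqref{eq:small}, and then use $1/\gamma^j_{t-}\le\hat C_{\omega^j}$. This gives $|a^j_t|\le\varepsilon_jM_{t-}$.

Let $\tau=\inf\{t:M_t\ge2\}$. The $Z^j$ have no common jumps, so
\[
\E^\circ\big(Q_{(\tau\vee r)\wedge T}-Q_r\big)^2\le\hat C_\omega/N,\qquad\E^\circ(M_{\tau\wedge T}-1)^2\le\hat C_\omega/N .
\]
By optional stopping and the inequality $x\le2(x-1)^2$ for $x\ge2$,
\[
\E^\circ\big[|Q_T-Q_{\tau\vee r}|\one_{\{\tau\le T\}}\big]\le2\,\E^\circ\big[M_\tau\one_{\{\tau\le T\}}\big]\le4\,\E^\circ(M_{\tau\wedge T}-1)^2 .
\]
Therefore $\E^\circ|Q_T-Q_r|\le\hat C_\omega N^{-1/2}$. The case $F=1$ gives $\E^\circ|M_r-1|\le\E^\circ|M_T-1|\le\hat C_\omega N^{-1/2}$. As $|Q_r/M_r|\le1$, we obtain
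\[
\E^\circ\big|I_\omega(F)-Q_r/M_r\big|\le\hat C_\omega N^{-1/2}.
\]

\textbf{Step 2.} The ratio $Q_r/M_r$ is the mean of $F$ at a sum of independent terms. We make that sum compound Poisson by Lindeberg's method. Put
\[
B_jF(h)=\int\rho^j_r(vg)\big[F(h+us(\omega^j))-F(h)\big]\nu_L(du,dv).
\]
Then $\sum_jB_j=\LL^{m^\circ}_{r,\omega}$ and $Q_r/M_r=\big[\prod_j(\mathrm{Id}+B_j/\gamma^j_r)F\big](0)$. By \eqref{eq:small}, $\|B_jF\|_k\le\varepsilon_j\|F\|_{k+2}$ and $|1/\gamma^j_r-1|\le\varepsilon_j$. Hence
\[
\big\|(\mathrm{Id}+B_j/\gamma^j_r-e^{B_j})F\big\|_0\le|1/\gamma^j_r-1|\,\|B_jF\|_0+\tfrac12\|B_j^2F\|_0\le2\varepsilon_j^2 .
\]
The operators $\mathrm{Id}+B_j/\gamma^j_r$ and $e^{B_j}$ are averages of translations, so they are commuting contractions. Replacing them one at a time produces a total error of at most $2\sum_j\varepsilon_j^2$.
\end{proof}

\subsection{The law of the removed particle}
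Write $\E^\circ_*$ for the conditional expectation under $\PP^\circ$ given the cavity data. Put $\bar{\mathsf e}=\E^\circ_*(\mathcal D\,\mathsf e^1)$ and $\mathcal Z=\E^\circ_*\mathcal D$.

\begin{proposition}\label{prop:one}
We have $\E^\circ\big([\bar{\mathsf e}-\Gamma m^\circ]\big)+\E^\circ|\mathcal Z-1|\le\hat CN^{-1/2}$.
\end{proposition}

\begin{proof}
Fix $t\le T$, $k\le2$, $g\in\G$ and $\|g'\|\le1$. Let $\partial$ denote the $k$-th derivative in $g$ in the direction $g'$. It suffices to prove, uniformly in these choices, that
\begin{equation}\label{eq:pointwise}
\E^\circ\big|\partial(\bar{\mathsf e}-\Gamma m^\circ)_t(\cdot|g)\big|_t\le\hat CN^{-1/2}.
\end{equation}
Indeed, $[\cdot]$ is an integral of such norms against a deterministic measure of mass at most $C$, and the case $t=k=0$ bounds $\E^\circ|\mathcal Z-1|$.

By \eqref{eq:density}, $\partial\bar{\mathsf e}_t(\cdot|g)$ is the restriction to $\F_t$ of $I_\omega(G(\omega;\cdot))P(d\omega)$, where
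\[
G(\omega;h)=\partial\Lambda_t(\omega;h+g)\,\frac{\Lambda_T(\omega;h)}{\Lambda_t(\omega;h)}=\one_{\{k=0\}}+\int_0^TG_r(\omega;h)\,(dz_r-dr).
\]
By \eqref{eq:F}, the second equality holds with
\[
G_r(\omega;h)=\partial F_r(\omega;h+g)\quad(r\le t),\qquad G_r(\omega;h)=\partial\Lambda_t(\omega;h+g)\,\frac{F_r(\omega;h)}{\Lambda_t(\omega;h)}\quad(r>t).
\]
The functional $G_r$ is predictable, depends only on the input up to time $r$, and satisfies $\|G_r\|_4\le C_\omega$. For each $\omega$, apply Proposition \ref{prop:rep} to the constant $1$ and to every $G_r$. We find that $I_\omega(G)$ differs from
\[
\one_{\{k=0\}}+\int_0^T\big[e^{\LL^{m^\circ}_{r,\omega}}G_r(\omega;\cdot)\big](0)\,(dz_r-dr)
\]
by at most $\hat C_\omega N^{-1/2}$ in $L^1(\PP^\circ)$. For fixed cavity data, the last expression is the terminal value of a $P$-martingale. Its conditional expectation given $\F_t$ is the same expression stopped at $t$, which is the density of $\partial(\Gamma m^\circ)_t(\cdot|g)$ by \eqref{eq:Gamma}. Integrating the error against $W_t\,dP$ gives \eqref{eq:pointwise}.
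\end{proof}

\section{Convergence to the limit equation}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:main} for functions of the history}
Let $|\varphi|\le W_T$ and $\bar m=m^\Pi$. For a family $\xi$, write $\langle\varphi,\xi\rangle=\int\varphi\,d\xi_T(\cdot|0)$. We have to estimate
\[
\Delta=\frac1N\sum_i\varphi(\omega^i)-\bar\mu^\Pi(\varphi)=\langle\varphi,m^N-\bar m\rangle .
\]
The family $m^N$ is atomic, so $\tn{m^N-\bar m}_T$ is not small and Gronwall's lemma cannot be applied to it. We invert the linearized equation instead.

\textbf{Step 1.} For a positive family $m$, put $\Theta_m(\xi)=\sum_{n\ge0}\langle\varphi,K_m^n\xi\rangle$. By \eqref{eq:K1}, $\tn{K_m^n\xi}_T\le C^n\tn\xi_T/n!$. Using the last bound in \eqref{eq:K1} for the first application of $K_m$, we get the first of the inequalities
\begin{equation}\label{eq:Theta}
|\Theta_m(\xi)|\le C[\xi]\le C\tn\xi_T,\qquad|\Theta_m(\xi)-\Theta_{m'}(\xi)|\le C\tn{m-m'}_T\tn\xi_T .
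\end{equation}
The second follows from \eqref{eq:K2} and $K_m^n-K_{m'}^n=\sum_{i+j=n-1}K_m^i(K_m-K_{m'})K_{m'}^j$.

Since $\bar m=\Gamma\bar m$, we have $m-\Gamma m=(\mathrm{Id}-K_m)(m-\bar m)$. The series telescopes, and we obtain the exact identity
\begin{equation}\label{eq:exact}
\Delta=\Theta_{m^N}(m^N-\Gamma m^N)=\frac1N\sum_{i=1}^N\Theta_{m^N}(\mathsf e^i-\Gamma m^N).
\end{equation}
Let $S(x)=(-1)\vee(\sqrt Nx)\wedge1$, so that $|x|\le xS(x)+N^{-1/2}$. By \eqref{eq:exact} and exchangeability,
\begin{equation}\label{eq:exch}
\E|\Delta|\le N^{-1/2}+\E\big[\Theta_{m^N}(\mathsf e^1-\Gamma m^N)\,S(\Delta)\big].
\end{equation}

\textbf{Step 2.} We replace $m^N$ by $m^\circ$, and $\Delta$ by $\Delta^\circ=\Delta-\varphi(\omega^1)/N$. Both replacements are functions of the cavity data. Clearly $|S(\Delta)-S(\Delta^\circ)|\le C_{\omega^1}N^{-1/2}$. Since $H^j-H^{j,\circ}=J_{j1}s(\omega^1)$, the bounds on $\rho_t$ give $\tn{\mathsf e^1}_T\le\hat C_{\omega^1}$ and
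\[
\tn{m^N-m^\circ}_T\le\frac{\hat C_{\omega^1}}N\Big(1+\sum_{j\ge2}\hat C_{\omega^j}(|J_{j1}|\wedge1)\Big).
\]
By \eqref{eq:equiv} and the Cauchy--Schwarz inequality, $\E(|J_{21}|\wedge1)\le CN^{-1/2}$. Poisson domination then yields $\E[\hat C_{\omega^1}\tn{m^N-m^\circ}_T]\le\hat CN^{-1/2}$. By Lemma \ref{lem:K}, $\Gamma$ is bounded and Lipschitz. So \eqref{eq:Theta} and \eqref{eq:exch} give
\[
\E|\Delta|\le\hat CN^{-1/2}+\E V,\qquad V:=\Theta_{m^\circ}(\mathsf e^1-\Gamma m^\circ)\,S(\Delta^\circ).
\]

\textbf{Step 3.} On $\mathcal E$ we use \eqref{eq:density} and condition on the cavity data. The functional $\Theta_{m^\circ}$ is then fixed. It is an absolutely convergent series of integrals, linear in its argument, so Fubini's theorem applies:
\[
\E[V\one_{\mathcal E}]=\PP(\mathcal E)\,\E^\circ\big[\Theta_{m^\circ}(\bar{\mathsf e}-\mathcal Z\,\Gamma m^\circ)\,S(\Delta^\circ)\big].
\]
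By \eqref{eq:Theta}, \eqref{eq:K1} and Proposition \ref{prop:one}, this is at most $\hat CN^{-1/2}$.

On $\mathcal E^c$ we need a bound that does not depend on $L$. We have $|V|\le C(1+[\mathsf e^1])$. For fixed $r$ and $g$, the measure $\mathsf e^1_r(\cdot|g)$ and its first two derivatives in unit directions have norm at most $C_{\omega^1}\rho_r(\omega^1;H^1,g)$. Given $J$, the factor $\rho_r(\omega^1;H^1,g)$ is the density of the system in which particle $1$ has the rate $\lambda(\omega^1,H^1+g)$ up to time $r$. That rate is still at most $\kappa$, so $\E[C_{\omega^1}\rho_r(\omega^1;H^1,g)\,|\,J]\le C$. Hence $\E([\mathsf e^1]\,|\,J)\le C$. As $\mathcal E$ depends only on $J$, we get $\E[|V|\one_{\mathcal E^c}]\le C\delta_L$.

Altogether, $\E|\Delta|\le\hat CN^{-1/2}+C\delta_L$. Theorem \ref{thm:wp} gives $|\bar\mu^\Pi(\varphi)-\bar\mu^\A(\varphi)|\le C(\delta_L+|N\nu-\A|)$. This proves items 1 and 2 for functions of the history.

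\subsection{Functions of the input, and conclusion}
Let $\Phi$ be an observable of the second kind. We read it off from additional jumps. Extend the model to the horizon $T+1$ by setting, for $T<t\le T+1$,
\[
s_t=0,\qquad\lambda_t(\omega,h)=2+\Phi\big(\omega|_{[0,T]},h|_{(0,T]}\big).
\]
The assumptions hold with a larger $\kappa$. Put $\varphi=z_{T+1}-z_T-2$. Given the system up to time $T$, the $\varphi(\omega^i)$ are independent, with means $\Phi(\omega^i,H^i)$ and variances at most $3$. The empirical means of $\varphi$ and $\Phi$ therefore differ by at most $\sqrt{3/N}$ in $L^1$.

In the extended limit equation, the input vanishes after $T$. By \eqref{eq:char}, its law depends only on the history and on the kernel up to time $T$. Integrating out the jumps after $T$ shows that the restriction of the extended solution to $\F_T$ solves \eqref{eq:limit}, hence equals $m^\A$. The same integration shows that the extended limit mean of $\varphi$ is $\bar\mu^\A(\Phi)$. Items 1 and 2 for $\Phi$ thus follow from the case already proved.

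Item 3 follows from Lemma \ref{lem:rows}. In case (B) we let $N\to\infty$ first and then $L\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor:chaos}}
By exchangeability, $\E\prod_{i\le k}\varphi_i(\omega^i)$ differs by $O(1/N)$ from the mean of the product of the empirical averages of the $\varphi_i$. This gives item 1.

Now take $n$ replicas $(\omega^{i,l})_{i\le N}$, $l\le n$, of the system, independent given $J$, and run them one after the other. This is again a system \eqref{eq:system}, with horizon $nT$ and initial law $\nu_0^{\otimes n}$: on $((l-1)T,lT]$, the signal and the rate are computed from the $l$-th initial state and from the jumps and the input in that interval. Our assumptions are preserved. Item 1, applied to this system, shows that for bounded $\varphi_{i,l}$,
\begin{equation}\label{eq:moments}
\E\prod_{i\le k}\prod_{l\le n}\varphi_{i,l}(\omega^{i,l})\longrightarrow\prod_{i\le k}\ \lim_N\E\prod_{l\le n}Q^{N,1}(\varphi_{i,l}).
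\end{equation}
The limits on the right exist and depend on the weights only through $\A$.

Expand the square in item 2. Each of the three terms has the form \eqref{eq:moments}, with $\varphi_i$ evaluated in two different replicas of particle $i$ and the other functions equal to one. All three converge to $\prod_i\lim_N\E\,Q^{N,1}(\varphi_i)^2$, and their coefficients are $1,-2,1$. This proves item 2.

Using a different replica for each factor, \eqref{eq:moments} also shows that all joint moments of the variables $Q^{N,i}(\varphi)$ converge and factorize over $i$. The laws of the $Q^{N,i}$ are tight because the mean measures $\E Q^{N,1}$ converge. Item 3 follows.\qed

\subsection{Discussion of the rate}
With $\A=N\nu$, item 1 of Theorem \ref{thm:main} gives the error $CN^{-1/2}$ for all weight laws with $|N\nu|\le K$. This order cannot be improved, as a non-degenerate function of the i.i.d.\ initial states shows.

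The remaining term $|N\nu-\A|$ does not involve the dynamics. For instance, let $J_{ij}=J_{ji}=N^{-1/\alpha}U_{ij}$. Suppose that $U_{12}$ has density $a_\pm|u|^{-1-\alpha}+O(|u|^{-1-\alpha-\gamma})$ near $\pm\infty$, with $\gamma>0$ and $\alpha+\gamma\ne2$. Suppose also that it is symmetric, or that $\alpha>1$ and it is centered. Let $\sigma$ be the difference between its law and the stable L\'evy measure $a_\pm|u|^{-1-\alpha}du$. By scaling,
\[
|N\nu-\A|\le CN\int\phi(N^{-1/\alpha}u)\,|\sigma|(du)\le C\big(N^{-\gamma/\alpha}+N^{1-2/\alpha}\big),
\]
where $\phi(x)=x^2\wedge1$ in the symmetric case and $\phi(x)=x^2\wedge|x|$ in the centered case.

For centered weights $U_{ij}/\sqrt N$ with a third moment, $|N\nu-\A|$ and $N\nu(|y|>1)$ are $O(N^{-1/2})$. Item 2 with $L=1$ then gives the rate $N^{-1/2}$ for Glauber dynamics. For Glauber dynamics with stable weights we obtain convergence, but not a polynomial rate, because $C_L$ grows quickly. Note also that, unlike \cite{LLM}, we require smooth coefficients and do not let them depend on the empirical measure.

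\section{The effect of one additional spike}\label{sec:spike}

We work under the hypotheses of Theorem \ref{thm:spike}, with $\kappa=\sup f$, and drop the superscript $N$. Constants may depend on the model and on the horizon, but not on $N$. For $0\le p\le1$, put $\phi_\alpha(p)=p^{1/\alpha}$ if $\alpha>1$ and $\phi_\alpha(p)=p\log(e/p)$ if $\alpha\le1$. Put $\phi_\alpha(p)=1$ for $p\ge1$. This function is concave and non-decreasing.

\subsection{The weights acting on integer vectors}
The next bounds hold for all vectors at once, so they apply to vectors that depend on $J$. We write $|w|^2=\sum_jw_j^2$.

\begin{lemma}\label{lem:matrix}
There are $C$ and $\delta\in(0,1/4)$ such that, with probability tending to one, every $w\in\Z^N$ satisfies:
\begin{enumerate}
\item[i)] $N^{-1}\sum_i|(Jw)_i|\wedge1\le C\phi_\alpha(|w|^2/N)$;
\item[ii)] if $|w|^2\le\delta N$ and $n\ge1$ coordinates of $w$ equal $\pm1$, then $|(Jw)_i|\ge\delta(n/N)^{1/\alpha}$ for at least $N/2$ indices $i$.
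\end{enumerate}
\end{lemma}

\begin{proof}
Only $1\le|w|^2\le N$ needs attention. For $1\le k\le N$ and $p=k/N$, there are at most $2^k\binom{N+k}k\le(4e/p)^k$ integer vectors with $|w|^2\le k$. Fix one with $|w|^2=k$. Its support has at most $k$ points. For $i$ outside the support, the $(Jw)_i$ are i.i.d.\ sums of independent symmetric terms. Truncation and Chebyshev's inequality give
\[
\PP(|(Jw)_i|>x)\le\frac C{Nx^\alpha}\sum_j|w_j|^\alpha\le Cpx^{-\alpha},
\]
and hence $\E(|(Jw)_i|\wedge1)\le C\phi_\alpha(p)$. A sum $Y$ of independent $[0,1]$-valued variables satisfies $\E e^Y\le e^{2\E Y}$, so $\PP(Y>2\E Y+x)\le e^{-x}$. Take $x=2k\log(4e/p)$, and note that $x+k\le CN\phi_\alpha(p)$. Then i) fails with probability at most $\sum_{k=1}^N(k/4eN)^k$, which tends to zero.

The laws of $n^{-1/\alpha}(U_1+\dots+U_n)$, for i.i.d.\ copies $U_l$ of $U_{12}$, have no atoms and converge to a non-degenerate stable law. So for small $\delta$, none of them gives mass more than $1/10$ to an interval of length $2\delta$. Conditioning on the terms with $|w_j|\ne1$ gives $\PP(|(Jw)_i|<\delta(n/N)^{1/\alpha})\le1/10$ for $i$ outside the support. By Hoeffding's inequality, this event occurs for more than $N/5$ such indices with probability at most $e^{-N/50}$. The support contains at most $N/4$ further indices. For small $\delta$, a union bound over at most $(4e/\delta)^{\delta N}$ vectors proves ii).
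\end{proof}

\subsection{Proof of Theorem \ref{thm:spike}}
Let $w_t=e_1+\tilde Z_t-Z_t\in\Z^N$. Put $\sigma_1=0$, and for $i\ge2$ let $\sigma_i$ be the first time at which $Z^i$ and $\tilde Z^i$ differ. Then $D_t=\#\{i:\sigma_i\le t\}$, and $D-1$ is a counting process with compensator
\[
A_t=\sum_i\int_0^{t\wedge\sigma_i}|f(\tilde X^i_r)-f(X^i_r)|\,dr .
\]
For $t<\sigma_i$,
\begin{equation}\label{eq:diff}
\begin{split}
\tilde X^i_t-X^i_t&=(Jw_t)_i+R^i_t,\\
R^i_t&=\int_0^t\big(b(\tilde X^i_r)-b(X^i_r)\big)dr+\int_0^t\big(\psi(\tilde X^i_{r-})-\psi(X^i_{r-})\big)dZ^i_r .
\end{split}
\end{equation}
Fix a horizon $t_0$ and put $\mathsf n^i=\pi^i((\sigma_i,\sigma_i+t_0]\times[0,\kappa])$. Then $|w^i_t|\le(1+\mathsf n^i)\one_{\{\sigma_i\le t\}}$ for $t\le t_0$.

\textbf{Upper bounds.} Here $t_0$ is arbitrary. Put $\beta_t=\E D_t/N$ and
\[
\eta_t=\frac1N\sum_i\E\big[(|\tilde X^i_t-X^i_t|\wedge1)\one_{\{t<\sigma_i\}}\big].
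\]
The strong Markov property gives $\E|w_t|^2\le CN\beta_t$. We use \eqref{eq:diff}, the subadditivity of $x\mapsto x\wedge1$, Lemma \ref{lem:matrix}\,i) and Jensen's inequality. Uniformly in $t\le t_0$,
\[
\eta_t\le o(1)+C\phi_\alpha(\beta_t)+C\int_0^t\eta_r\,dr,\qquad\beta_t\le\frac1N+C\int_0^t\eta_r\,dr .
\]
Since $\beta$ is non-decreasing, Gronwall's lemma gives $\eta_t\le o(1)+C\phi_\alpha(\beta_t)$. By Fatou's lemma, $\bar\beta_t=\limsup_N\beta_t$ satisfies $\bar\beta_t\le C\int_0^t\phi_\alpha(\bar\beta_r)dr$. If $\alpha\le1$, then $\int_{0+}dp/\phi_\alpha(p)=\infty$, and Osgood's lemma gives $\bar\beta=0$. If $\alpha>1$, then $\bar\beta_t\le Ct\bar\beta_t^{1/\alpha}$, which is the upper bound in item 2.

\textbf{Lower bound.} Let $\alpha>1$, and let $t_0\le1\wedge\kappa^{-1}$ be small. We claim that, for suitable $c_1,M>0$ and all large $N$, the following properties and the conclusions of Lemma \ref{lem:matrix} hold together with probability at least $1/2$:
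\begin{enumerate}
\item[a)] $D_t\ge c_1(1+A_t)$ for all $t$;
\item[b)] $\sum_{i:\sigma_i\le t}\big((1+\mathsf n^i)^2-1\big)\le D_t/2$ for all $t\le t_0$;
\item[c)] $\sum_i\pi^i([0,t_0]\times[0,\kappa])^2\le3\kappa t_0N$ and $\#\{i:|X^i_0|>M\}\le N/20$.
\end{enumerate}
We use the time-change theorem \cite[Chapter 25]{Kal}: counting processes with continuous compensators and no common jumps can be written, on an extended space, as independent unit Poisson processes evaluated at their compensators. Applied to $D-1$, together with the law of large numbers, it gives a) with probability at least $9/10$ when $c_1$ is small.

For b), list the neurons as $i_1,i_2,\dots$ in the order of the $\sigma_i$. Apply the theorem to the processes that count the atoms of $\pi^{i_l}$ in $(\sigma_{i_l},\sigma_{i_l}+t_0]\times[0,\kappa]$. It shows that the $\mathsf n^{i_l}$ with $\sigma_{i_l}<\infty$ are the first terms of an i.i.d.\ Poisson sequence of mean $\kappa t_0$. By the maximal inequality for averages of i.i.d.\ nonnegative variables, b) fails with probability at most $2(3\kappa t_0+\kappa^2t_0^2)\le8\kappa t_0$. Finally, c) follows from the law of large numbers. This proves the claim.

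We work on this event. Let $t\le t_0$ be such that $D_t\le\delta N/2$, and put $q=(D_t/N)^{1/\alpha}$. By b), $|w_r|^2\le3D_t/2$ for $r\le t$, and at least $D_t/2$ coordinates of $w_t$ equal $\pm1$. By Lemma \ref{lem:matrix}\,ii), $|(Jw_t)_i|\ge\delta q/2$ for at least $N/2$ indices. We discard four sets of indices. Each has at most $N/20$ elements if $t_0$ is small and $N$ is large.
\begin{itemize}
\item The index $1$, and those $i$ for which $\pi^i$ has an atom in $[0,t_0]\times[0,\kappa]$. These are counted by c).
\item Those with $|X^i_0|>M$, again by c).
\item Those with $|(JZ_t)_i|\ge1$. By c) and Lemma \ref{lem:matrix}\,i), there are at most $CN(3\kappa t_0)^{1/\alpha}$ of them.
\item Those remaining with $|R^i_t|>\delta q/4$. The remaining neurons have not spiked in either system, so \eqref{eq:diff} and Gronwall's lemma give $|R^i_t|\le C\int_0^t|(Jw_r)_i|\wedge1\,dr$. By Lemma \ref{lem:matrix}\,i), these bounds add up to at most $Ct_0Nq$. So we discard at most $4Ct_0N/\delta$ indices.
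\end{itemize}
At least $N/4$ indices are left. For them, $t<\sigma_i$, $|X^i_t|\le M+\|b\|_\infty+1$ and $|\tilde X^i_t-X^i_t|\ge\delta q/4$. The function $f$ is monotone, and $|f'|$ is bounded below on compact sets. Hence $|f(\tilde X^i_t)-f(X^i_t)|\ge cq$ for these indices.

By a), the function $a_t=(1+A_t)/N>0$ therefore satisfies $a'_t\ge c\,a_t^{1/\alpha}$ for almost every $t\le t_0$ with $D_t\le\delta N/2$. Integrating and using a) again, we get
\[
D_t/N\ge\min\big(\delta/2,\ c\,t^{\alpha/(\alpha-1)}\big),\qquad t\le t_0,
\]
on an event of probability at least $1/2$. This is the lower bound.\qed

\section{Appendix}

\subsection{Convergence of the row and column sums}

\begin{lemma}\label{lem:rows}
Suppose that the sum of $N-1$ independent variables of law $\nu_N$ converges in law, and let $\A$ be the L\'evy functional of the limit. Then $|N\nu_N-\A|\to0$ and $\lim_{L\to\infty}\limsup_NN\nu_N(|y|>L)=0$. In particular, every L\'evy functional is a limit of finite measures.
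\end{lemma}

\begin{proof}
Let $\iota=(\iota_1,\iota_2)$ be smooth, compactly supported and equal to the identity near $0$. The classical criterion for i.i.d.\ triangular arrays \cite[Chapter 15]{Kal} states that the limit is infinitely divisible and that $N\nu_N(\chi)\to\A\chi$ for $\chi=\iota_a$, for $\chi=\iota_a\iota_{a'}$, and for every bounded continuous $\chi$ vanishing near $0$. The last class gives the assertion on the tails.

Now let $\chi(0)=0$ and $\|\chi\|_{C^3_b}\le1$. Subtract $\nabla\chi(0)\cdot\iota+\frac12\iota\cdot\nabla^2\chi(0)\iota$, for which the convergence is uniform in $\chi$. The remainders are uniformly Lipschitz and bounded by $C(|y|^3\wedge1)$. Split them with a smooth cutoff at radius $\varepsilon$. The inner parts contribute at most $C\varepsilon$. The outer parts converge uniformly, because weak convergence of finite measures is uniform over bounded sets of bounded Lipschitz functions. Hence $|N\nu_N-\A|\to0$.

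For the last assertion, let $\nu_N$ be the law at time $1/(N-1)$ of the L\'evy process associated with $\A$.
\end{proof}

\subsection{Construction of the limit input}

\begin{lemma}\label{lem:H}
Let $m$ be a response kernel and $\omega\in\Omega$. Let $\Pi_n$ be finite measures with $|\Pi_n-\A|\to0$, and let $H_n$ be the corresponding sums in \eqref{eq:intro}. Then $H_n$ converges in law in $\mathcal H_\omega$, and the limit satisfies \eqref{eq:char}.
\end{lemma}

\begin{proof}
The function $\chi_\theta$ belongs to $C^3_b$, so the characteristic functionals converge to $\exp(\A\chi_\theta)$. As $\theta\to0$, $\chi_\theta$ stays bounded and tends to zero in $C^2$ on compact sets, so $\A\chi_\theta\to0$. By L\'evy's continuity theorem, all finite-dimensional projections of $H_n$ converge in law.

Let $P_k$ be the projection onto the orthogonal complement of the first $k$ vectors of an orthonormal basis of $\mathcal H_\omega$. Put $F^{(k)}(h)=1-\exp(-\|P_kh\|_{\mathcal H_\omega}^2)$, and let $\chi_{k,h}$ be the inner integral in \eqref{eq:L} for $F=F^{(k)}$, $\xi=m$ and $t=T$. These functions are bounded in $C^3_b$, uniformly in $k$ and $h$. Since $F^{(k)}(0)=0$, \eqref{eq:duhamel} with $\LL'=0$ gives
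\[
\limsup_n\E F^{(k)}(H_n)\le\limsup_n\sup_h|\Pi_n(\chi_{k,h})|=\sup_h|\A\chi_{k,h}| .
\]
On each compact set, the $C^2$-norm of $\chi_{k,h}$ is at most a constant times
\[
\int c^{1+z_T(\omega')}\big(\|P_ks(\omega')\|_{\mathcal H_\omega}+\|P_ks(\omega')\|^2_{\mathcal H_\omega}\big)P(d\omega').
\]
This tends to zero by dominated convergence. Hence $\lim_k\limsup_n\E F^{(k)}(H_n)=0$. Together with the convergence of the projections, this proves tightness and convergence in $\mathcal H_\omega$.
\end{proof}

\subsection{The two examples}\label{app:ex}
In Example \ref{ex:neuron}, let $h$ vary in a finite-dimensional subspace of $\B$. Then \eqref{eq:Y} consists of finitely many differential equations and jump maps, all $C^6$ in the parameters, so $Y_t$ is of class $C^6$. Each derivative of $Y$ solves a linear integral equation with respect to $dr+dz_r$, with bounded coefficients. Its source term is bounded by a polynomial in the derivatives of lower order. Gronwall's lemma and induction bound the derivatives of orders $1$ to $6$ by $C^{1+z_t}$. Since $\log f$ has bounded derivatives, Assumption \ref{ass:reg}\,b) follows. Gronwall's lemma also gives
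\[
\sup_{t\le T}|Y_t(\omega,h)-Y_t(\omega,h')|\le C^{1+z_T}\int_0^T|h-h'|\,(dr+dz_r).
\]
So $\log\Lambda_T(\omega;\cdot)$ is Lipschitz on $\mathcal H_\omega$. As $\Lambda_T(\omega;\cdot)$ is bounded, c) follows. The same bounds apply to smooth functions of $Y_t+h(t)$ when $t$ is an atom of $\ell$. Conditions a) and (A) are immediate.

In Example \ref{ex:glauber}, $|s|=1$, and the function $x\mapsto-\log(1+e^{2\beta x})$ has bounded derivatives of all positive orders. This gives a), b) and (B). It also makes $\log\Lambda_T(\omega;\cdot)$ Lipschitz on $\mathcal H_\omega$, which gives c).

\end{document}
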